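\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cbar}{\overline{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\title{Invariant graphs in Julia sets via maximal branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F20; Secondary 37F10}
\keywords{rational map, Julia set, invariant graph, branch point}

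\begin{document}

\begin{abstract}
Cui, Gao and Zeng showed that every sufficiently high iterate of a post-critically finite rational map has an invariant finite connected graph that lies in the Julia set, contains the marked Julia points, and separates the marked Fatou points. We give a short proof of this theorem. It does not decompose the map, and it treats all Julia sets alike. We take a graph in the Julia set with as many branch points as possible, find a nearby copy of it inside its own pre-image, and lift repeatedly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $f:\cbar\to\cbar$ is a rational map of degree at least two, $J$ is its Julia set, and $P_f$ is the union of the forward orbits of its critical values. We assume that $f$ is {\bf post-critically finite} ({\bf PCF}), which means that $P_f$ is finite. As in \cite{CGZ2}, the pair $(f,P)$ is a {\bf marked rational map} if $P\supset P_f$ is a finite set with $f(P)\subset P$. The points of $P$ are called {\bf marked}. A {\bf graph} is a connected union of finitely many arcs in $\cbar$ that meet only at common ends.

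Invariant graphs play for rational maps the role that Hubbard trees \cite{DH} play for polynomials. When $J=\cbar$, all high iterates of $f$ have an invariant Jordan curve through $P_f$, by work of Bonk and Meyer \cite{BM} and of Cannon, Floyd and Parry \cite{CFP}. Gao, Ha\"issinsky, Meyer and Zeng \cite{GHMZ} extended this to Sierpi\'nski carpet Julia sets. For general PCF maps, Cui, Gao and Zeng first obtained graphs that may cross the Fatou set.

\begin{theoremA}[{\cite[Theorem 1.1]{CGZ1}}]
If $(f,P)$ is a marked rational map with $J\neq\cbar$, then for all large $n$ some graph $G\supset P$ satisfies $f^n(G)\subset G$.
\end{theoremA}

They later showed that an invariant graph can be found inside the Julia set. Our purpose is to give a short proof of that result.

\begin{theorem}[Invariant graph in the Julia set, {\cite[Theorem 1.1]{CGZ2}}]\label{thm:main}
For every marked rational map $(f,P)$ there is an integer $N$ with the following property. For each $n\ge N$ there is a graph $G\subset J$ such that $f^n(G)\subset G$, $P\cap J\subset G$, and no component of $\cbar\sm G$ contains two points of $P$.
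\end{theorem}

\begin{remark}
(1) The proof in \cite{CGZ2} studies boundaries of Fatou domains and Fatou chains, splits $f$ into cluster and Sierpi\'nski pieces by renormalization and blow-up, finds a graph in each piece, and joins these graphs. It also relies on Thurston's characterization of rational maps and on the curve theorems of \cite{BM,GHMZ}. None of this is used below, and neither is Theorem A. We use only the textbook facts listed in Appendix \ref{app}.

(2) The structural results of \cite{CGZ2}, such as the decomposition itself, are of independent interest. We do not reprove them.
\end{remark}

Adding repelling cycles to $P$ only strengthens Theorem \ref{thm:main}. \emph{We therefore assume from now on that $\#(P\cap J)\ge2$.} Distances and diameters are spherical. We write $\val(x)$ for the valence of a point $x$ in a graph. An {\bf endpoint} has valence one, and a {\bf branch point} has valence at least three.

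The proof has three ingredients. The first is the choice of an initial graph, on which no dynamical condition is imposed.

\begin{definition}
A graph $G\subset J$ is {\bf admissible} if it contains $P\cap J$, separates any two points of $P\sm J$, and has only marked endpoints. Let $b(G)$ be the number of its unmarked branch points, and let $\chi(G)$ be its Euler characteristic. An admissible graph $G$ is {\bf maximally branched} if $b(G')\le b(G)$ for every admissible graph $G'$ with $\chi(G')=\chi(G)$.
\end{definition}

\begin{proposition}[Existence]\label{pro:exist}
There is a maximally branched graph.
\end{proposition}

The second ingredient is the main point. When a graph is pushed into a high pre-image of itself, its vertices may break up into small trees. This would create new branch points, so it cannot happen to a maximally branched graph.

\begin{definition}
An {\bf $\eps$-embedding} of an admissible graph $G$ is a continuous injection $h:G\to J$ that fixes each point of $P\cap J$ and satisfies $\dist(h(x),x)<\eps$ for all $x\in G$.
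\end{definition}

\begin{proposition}[Approximation]\label{pro:approx}
Let $G$ be maximally branched and let $\eps>0$. For all large $n$, there is an $\eps$-embedding of $G$ into $f^{-n}(G)$.
\end{proposition}

The third ingredient turns such an embedding into an invariant graph.

\begin{proposition}[Stability]\label{pro:stable}
For every admissible graph $G$ there are $\eps>0$ and $N_0\ge1$ with the following property. If $n\ge N_0$ and there is an $\eps$-embedding of $G$ into $f^{-n}(G)$, then there is a graph $G_\infty\subset J$ that contains $P\cap J$, separates any two points of $P\sm J$, and satisfies $f^n(G_\infty)\subset G_\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G$ from Proposition \ref{pro:exist}, and then $\eps$ and $N_0$ from Proposition \ref{pro:stable}. By Proposition \ref{pro:approx}, the hypothesis of Proposition \ref{pro:stable} holds for all large $n$. The graph $G_\infty$ is as required.
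\end{proof}

The three propositions are proved in Sections \ref{sec:exist}, \ref{sec:approx} and \ref{sec:stable}. Appendix \ref{app} contains the standard shrinking and lifting lemmas and states the classical results that we quote.

\subsection{Related work}
The general scheme, which is to find a copy of a graph in a high pre-image and then lift, is well known. It goes back to Farrell and Jones \cite{FJ} for expanding maps of surfaces. Versions of it appear in \cite{BM,CFP,CGZ1,FPP,GHMZ,Re}.

The arguments closest to ours are those of Rees \cite{Re} and of Cui, Gao and Zeng \cite{CGZ1}. Rees considers maps whose Fatou domains have disjoint closed disks as closures. She starts from a trivalent graph and allows its vertices to move. A general Julia set need not contain a suitable trivalent graph, and maximal branching is our substitute for trivalence. In \cite{CGZ1} the vertices stay fixed, and this requires a detailed analysis of how edges approach the boundaries of Fatou domains. Our graphs never enter the Fatou set, and we do not prescribe their unmarked vertices, so no such analysis is needed.

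Two devices in Section \ref{sec:stable} are borrowed. Pulling back fixed neighborhoods of vertices by a full iterate is modeled on the flowers of \cite{BM}. Showing that the limit map has connected fibers, with the help of the finiteness of the set of arcs joining two points of a graph, follows \cite[Section 2.5]{CGZ2}. What appears to be new is the extremal choice of the initial graph, combined with the retraction in Section \ref{sec:approx}.

\subsection{Future directions}
Our method needs $n$ to be large, and it does not address the conjecture in \cite{CGZ2} that one can take $n=1$. That paper also asks about B\"ottcher expanding Thurston maps. Since the dynamics enters below only through Appendix \ref{app}, the method is a natural one to try there. We do not carry this out.

\section{Maximally branched graphs}\label{sec:exist}

In this section, we prove Proposition \ref{pro:exist} and check that separation survives small perturbations. The labels (F1)--(F3) and (T1)--(T3) refer to the facts in Appendix \ref{app}.

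\begin{proof}[Proof of Proposition \ref{pro:exist}]
We first construct an admissible graph. By (F1), $J$ is arcwise connected. So a graph in $J$ can be enlarged to contain any given point of $J$, by attaching an arc that meets the graph only at one end. Starting from an arc, we obtain a graph $G\subset J$ containing $P\cap J$.

Let $a,a'$ be distinct points of $P\sm J$. They lie in different Fatou domains by (F2). By (T1), some Jordan curve $C\subset J$ separates them. Enlarge $G$ so that it meets $C$. Suppose that there is still a path $\alpha$ from $a$ to $a'$ that misses $G$. The compact set $\alpha\cap C$ is covered by finitely many components of $C\sm G$; let $O$ be their union. Then $G\cup O$ is a graph, and $(G\cup C)\sm O$ is a compact set missing $\alpha$. These two sets have intersection $G$ and union $G\cup C$. By (T2), $G\cup O$ separates $a$ from $a'$. We replace $G$ by $G\cup O$ and treat each pair in $P\sm J$ in turn.

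Now count the points of $P\cap J$ as vertices, and repeatedly prune edges that end at an unmarked endpoint. Pruning destroys no Jordan curve, so by (T1) no separation is lost. The result is admissible.

Finally, every admissible graph $G$ satisfies
\[
\sum_{x\in G}(\val(x)-2)=-2\chi(G).
\]
The negative terms come from endpoints. They equal $-1$, and there are at most $\#P$ of them. Hence $b(G)\le\#P-2\chi(G)$. So $b$ attains a maximum among the admissible graphs with a given Euler characteristic.
\end{proof}

Fix $\rho>0$ so small that every round disk of radius $\rho$ centered on $J$ is smaller than a hemisphere and misses $P\sm J$.

\begin{lemma}\label{lem:separate}
Let $G$ be admissible, and let $j:G\to\cbar$ be continuous with $\dist(j(x),x)<\rho$ for all $x\in G$. Then $j(G)$ separates any two points $a,a'$ of $P\sm J$.
\end{lemma}

\begin{proof}
By (T1), some Jordan curve $C\subset G$ is essential in $\cbar\sm\{a,a'\}$. Moving along shortest geodesics shows that the loop $j|_C$ is essential there too. The complement of an arc is simply connected, so $j(C)$ meets every arc from $a$ to $a'$.
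\end{proof}

\section{Copies of a graph in its pre-images}\label{sec:approx}

In this section, we prove Proposition \ref{pro:approx}. We first map $G$ continuously into $f^{-n}(G)$, and then make the map injective. Good disks, deformations and their tracks are defined in Appendix \ref{app}.

\subsection{Retraction to the pre-images}

\begin{lemma}\label{lem:retract}
Let $G$ be admissible. There are continuous maps $r_n:G\to f^{-n}(G)$ that fix each point of $P\cap J$ and converge uniformly to the identity of $G$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_l$ be the components of $\cbar\sm G$. Choose points $a_i\in D_i$ outside $\bigcup_{n\ge0}f^n(G)$ as follows. If $D_i$ contains a marked point, this point is unique and lies in the Fatou set, and we take it as $a_i$. Otherwise any choice will do. A choice exists by Baire's theorem, since $\bigcup_{n}f^n(G)$ is a countable union of arcs and points.

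By (T3), there are continuous maps $\psi_i:\ov\D\to\ov{D_i}$ that send $\D$ conformally onto $D_i$, with $\psi_i(0)=a_i$. On $X=\cbar\sm\{a_1,\dots,a_l\}$, define
\[
R_t(x)=x\quad(x\in G),\qquad
R_t\big(\psi_i(se^{\mathrm i\theta})\big)=\psi_i\big((s+t(1-s))e^{\mathrm i\theta}\big)\quad(0<s<1),
\]
for $t\in[0,1]$. The map $R$ is continuous. Indeed, if $\psi_i(w_k)\to x\in G$, then $|w_k|\to1$, so the tracks of the points $\psi_i(w_k)$ shrink to $x$. Since $D_i\sm\{a_i\}$ contains no marked point, $R$ is a deformation of $X$. It satisfies $R_1(X)=G$.

Let $R^{[n]}$ be the lift of $R$ by $f^n$ given by Lemma \ref{lem:lift}. The choice of the $a_i$ gives $G\subset f^{-n}(X)$, so we may define
\[
r_n=R^{[n]}_1|_G:G\to f^{-n}(G).
\]
If $p\in P\cap J$, then $f^n(p)\in G$ has a constant track, and so $r_n(p)=p$.

It remains to bound $\dist(r_n(x),x)$. The tracks of $R$ form an equicontinuous family, because the $\psi_i$ are uniformly continuous. If $a_i$ is marked, then $\psi_i(\{|w|<s_i\})$ misses $J$ for some $s_i>0$, and no track that starts in $J$ enters this set. Thus the tracks that start in $J$ stay in a compact set disjoint from $P\sm J$. Cover this set by finitely many good disks. By equicontinuity, there is an integer $M$ such that each of these tracks splits into $M$ sub-paths, each lying in one of the disks.

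For $x\in G$, the path $t\mapsto R^{[n]}_t(x)$ is a lift of the track of $f^n(x)\in J$. Lemma \ref{lem:shrink} therefore gives $\dist(r_n(x),x)\le MC\lambda^{-n}$, where $C>0$ and $\lambda>1$ do not depend on $x$ or $n$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:approx}}
We may assume that $\eps<\rho$. Subdivide $G$ into edges of diameter less than $\eps/4$, so that the points of $P\cap J$ are vertices. Cut each edge $e$ into three closed sub-arcs, and call the middle one $e^*$. For a vertex $v$, let $S_v$ be the union of the outer sub-arcs that contain $v$. The sets $S_v$ are pairwise disjoint, and so are the sets $e^*$. Moreover, $S_v$ meets $e^*$ exactly when $v$ is an end of $e$.

Let $r=r_n$ be given by Lemma \ref{lem:retract}. For all large $n$, the map $r$ moves points by less than $\eps/4$, and the sets $r(S_v)$ and $r(e^*)$ have the same intersection pattern as the sets $S_v$ and $e^*$. Fix such an $n$. All these images are arcwise connected compact subsets of $f^{-n}(G)\subset J$.

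\medskip
\noindent\emph{Step 1. A graph $G'\subset f^{-n}(G)$.}
For each edge $e$ with ends $u$ and $v$, choose an arc $\alpha_e\subset r(e^*)$ from $r(S_u)$ to $r(S_v)$ that meets these two sets only at its ends. The arcs $\alpha_e$ are pairwise disjoint.

For each vertex $v$, let $A_v\subset r(S_v)$ consist of the ends of these arcs that lie in $r(S_v)$, together with $v=r(v)$ if $v$ is marked. By attaching arcs one at a time, choose a tree $T_v\subset r(S_v)$ that contains $A_v$ and has all its endpoints in $A_v$. If $A_v$ is a single point, let $T_v=A_v$. Put
\[
G'=\bigcup_vT_v\cup\bigcup_e\alpha_e.
\]
This is a graph. Collapsing each $T_v$ to a point gives a copy of $G$, so $\chi(G')=\chi(G)$.

Each $p\in P\cap J$ lies in $T_p$, and the trees are disjoint. So $T_v$ contains no marked point other than possibly $v$. Every endpoint of $G'$ is marked. Indeed, such a point is either an endpoint of some $T_v$ to which no $\alpha_e$ is attached, or a one-point tree $T_v$ for an endpoint $v$ of $G$. In both cases it equals $v$, and $v\in P$.

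\medskip
\noindent\emph{Step 2. A map $h:G\to G'$.}
Choose points $w_v\in T_v$ as follows.
\begin{itemize}
\item If $v$ is marked, let $w_v=v$.
\item If $v$ is an unmarked branch point of $G$, then at least three arcs $\alpha_e$ are attached to $T_v$. Together with $T_v$ they form a tree with at least three endpoints. So $T_v$ contains a branch point of $G'$, necessarily unmarked. Let $w_v$ be such a point.
\item Otherwise, let $w_v\in T_v$ be arbitrary.
\end{itemize}
Put $h(v)=w_v$. On an edge $e$ with ends $u$ and $v$, let $h$ be a homeomorphism onto the arc from $w_u$ to $w_v$ in the tree $T_u\cup\alpha_e\cup T_v$. If $x\in e$, then $h(x)=r(y)$ for some $y$ on an edge that meets $e$. Hence $\dist(h(x),x)<\eps$. By Lemma \ref{lem:separate}, $G'\supset h(G)$ separates any two points of $P\sm J$. Thus $G'$ is admissible.

\medskip
\noindent\emph{Step 3. The map $h$ is injective.}
Step 2 exhibits $b(G)$ unmarked branch points of $G'$ among the points $w_v$. Since $G$ is maximally branched, $G'$ has no other unmarked branch points. So $T_v$ contains no branch point of $G'$ other than possibly $w_v$.

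Let $e\neq e'$ be edges. The arcs $h(e)$ and $h(e')$ can meet only in a tree $T_v$, where $v$ is a common end of $e$ and $e'$. Both arcs start at $w_v$, and they leave $T_v$ along the disjoint arcs $\alpha_e$ and $\alpha_{e'}$. If they shared a point of $T_v$ other than $w_v$, they would share an initial segment. They would then part at a branch point of $G'$ in $T_v\sm\{w_v\}$, which is impossible. So $h$ is injective, and it is an $\eps$-embedding of $G$ into $f^{-n}(G)$.\qed

\section{Invariant graphs}\label{sec:stable}

In this section, we prove Proposition \ref{pro:stable}. We join the given embedding to the identity, lift this homotopy repeatedly, and show that the limit has connected fibers.

\subsection{Joining an embedding to the identity}

\begin{lemma}\label{lem:homotopy}
Let $G$ be admissible and let $\eta>0$. There is $\eps>0$ such that every $\eps$-embedding $h$ of $G$ equals $H_1$ for a deformation $H$ of $G$ with the following properties. All tracks have diameter less than $\eta$, the tracks of marked points are constant, and the other tracks avoid $P$.
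\end{lemma}

\begin{proof}
Around the points $p\in P\cap J$, take good disks $D_p$ of diameter less than $\eta$ with disjoint closures. Let $\zeta:D_p\to\D$ be a M\"obius coordinate with $\zeta(p)=0$. Fix a Riemannian metric on $\cbar\sm P$ that equals $|d\zeta/\zeta|$ on each $D_p\sm\{p\}$. Let $S_p\subset D_p$ be a neighborhood of $p$ in $G$ made of $\val(p)$ closed arcs that meet only at $p$. We call these arcs legs. The closure $G^*$ of $G\sm\bigcup_pS_p$ is a compact subset of $\cbar\sm P$.

Let $\eps$ be small. Then $h(S_p)\subset D_p$ for each $p$. Also, each $x\in G^*$ is joined to $h(x)$ by a unique shortest geodesic of the chosen metric, which depends continuously on $x$ and has spherical diameter less than $\eta$. Take this geodesic as the track of $x$.

On a leg of $S_p$, we work in the coordinate $\zeta$. Since $h$ is injective, $h(x)\ne0$ for $x\neq0$. Let $L(x)$ be the continuous branch of $\log(h(x)/x)$ on the leg minus $0$ that is close to zero at the outer end. Put
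\[
H_t(x)=x\,e^{tL(x)}\quad(x\ne0),\qquad H_t(0)=0.
\]
At the outer end, this is the geodesic already chosen. Since $|H_t(x)|=|x|^{1-t}|h(x)|^t$, the track of $x\neq0$ stays in $D_p\sm\{p\}$, and it shrinks to $p$ as $x\to p$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:stable}}\mbox{}

\medskip
\noindent\emph{Step 0. The constants.}
For each $z\in G$, choose a good disk $B_z$ centered at $z$ that contains no branch point of $G$ other than possibly $z$. As the endpoints of $G$ are marked,
\begin{equation}\label{eq:valence}
\text{every point of $G\cap B_z\sm\{z\}$ is unmarked and has valence two.}
\end{equation}
Choose a concentric disk $B_z'\subset B_z$ such that every point of $G\cap B_z'\sm\{z\}$ is joined to $z$ by an arc in $G\cap B_z$. Finitely many of the disks $B'_z$ cover $G$, and we keep only these.

Choose $\eta\in(0,\rho/2)$ so that every set of diameter less than $4\eta$ that meets $G$ lies in one of the disks $B_z'$. Let $\eps$ be given by Lemma \ref{lem:homotopy}. Let $C$ and $\lambda$ be constants for which Lemma \ref{lem:shrink} holds for all the retained disks $B_z$. Finally, choose $N_0$ so that
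\[
\sum_{k\ge1}C\lambda^{-N_0k}<\eta.
\]

\medskip
\noindent\emph{Step 1. The limit map.}
Let $n\ge N_0$, put $F=f^n$, and let $h:G\to F^{-1}(G)$ be an $\eps$-embedding. Let $H$ be the deformation from Lemma \ref{lem:homotopy}. For $k\ge0$, let $H^k=H^{[nk]}$ be its lift by $F^k$, and put $h_k=H^k_1$. Then $F^k\circ h_k=h\circ F^k$, so
\[
h_k:F^{-k}(G)\to F^{-k-1}(G).
\]
The map $h_k$ fixes each $p\in P\cap J$, because the track of $F^k(p)$ is constant.

The map $h_k$ is also injective. Suppose that $h_k(a)=h_k(a')$. Then $F^k(a)=F^k(a')$, since $h$ is injective. So the $H^k$-tracks of $a$ and $a'$ are lifts of one path, which is constant or avoids $P$. They have the same terminal point, so they coincide, and $a=a'$.

Put $\varphi_0=\mathrm{id}_G$ and $\varphi_{k+1}=h_k\circ\varphi_k$. Each $\varphi_k$ embeds $G$ into $F^{-k}(G)\subset J$ and fixes $P\cap J$ pointwise. Every track of $H$ lies in some $B_z$, so by Lemma \ref{lem:shrink} the tracks of $H^k$ have diameter at most $C\lambda^{-nk}$. Hence $\varphi_k$ converges uniformly to a continuous map $\varphi:G\to J$ that fixes $P\cap J$ pointwise. Define
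\[
G_\infty=\varphi(G).
\]

For $x\in G$, let $\tau_k(x)$ be the path from $\varphi_k(x)$ to $\varphi(x)$ that runs through the $H^j$-track of $\varphi_j(x)$ for $j=k,k+1,\dots$ in turn. The choice of $N_0$ gives
\begin{equation}\label{eq:short}
\diam\tau_0(x)<2\eta\qquad\text{for all }x\in G.
\end{equation}
By Lemma \ref{lem:lift}, $F^k\circ H^{k+j}_t=H^j_t\circ F^k$ for all $j\ge0$. Therefore
\begin{equation}\label{eq:tail}
F^k\text{ maps the path }\tau_k(x)\text{ onto the path }\tau_0(x'),\quad\text{where }x'=F^k(\varphi_k(x))\in G.
\end{equation}
Taking $k=1$ and comparing terminal points gives $F(\varphi(x))=\varphi(x')$. Thus $F(G_\infty)\subset G_\infty$. By \eqref{eq:short} and Lemma \ref{lem:separate}, $G_\infty$ separates any two points of $P\sm J$. It remains to show that $G_\infty$ is a graph.

\medskip
\noindent\emph{Step 2. The fibers of $\varphi$ are connected.}
Suppose that $x\ne y$ and $\varphi(x)=\varphi(y)$. Fix $k\ge1$. The set $E=\tau_k(x)\cup\tau_k(y)$ is connected. By \eqref{eq:short} and \eqref{eq:tail}, its image $F^k(E)$ meets $G$ and has diameter less than $4\eta$. So $F^k(E)\subset B_z'$ for some $z$. Let $W$ be the component of $F^{-k}(B_z)$ containing $E$. By Lemma \ref{lem:shrink}, $\diam W\le C\lambda^{-nk}$, and $W$ contains exactly one point $w$ with $F^k(w)=z$.

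We claim that $a=\varphi_k(x)$ is joined to $w$ within $\varphi_k(G)\cap W$. We may assume that $a\neq w$. Then $F^k(a)$ is joined to $z$ by an arc in $G\cap B_z$. This arc lifts to an arc $\beta\subset F^{-k}(G)\cap W$ from $a$ to $w$. Let $u\in\beta\sm\{w\}$. By \eqref{eq:valence}, $F^k(u)$ is unmarked and has valence two in $G$. Hence $u$ is unmarked, $F^k$ is a local homeomorphism at $u$, and a neighborhood of $u$ in $F^{-k}(G)$ is an open arc. The graph $\varphi_k(G)\subset F^{-k}(G)$ has only marked endpoints. So if it contains $u$, it contains a neighborhood of $u$ in $F^{-k}(G)$. Thus $\varphi_k(G)$ meets $\beta\sm\{w\}$ in a relatively open and closed set, and this set contains $a$. It follows that $\beta\subset\varphi_k(G)$, which proves the claim.

The same applies to $\varphi_k(y)$. Since $\varphi_k$ is an embedding, there is an arc $I_k\subset G$ from $x$ to $y$ with
\[
\diam\varphi_k(I_k)\le C\lambda^{-nk}.
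\]
Only finitely many arcs in $G$ join $x$ to $y$, so a single arc $I$ equals $I_k$ for infinitely many $k$. Then $\varphi(I)$ is a point. Hence the fibers of $\varphi$ are connected.

\medskip
\noindent\emph{Step 3. The set $G_\infty$ is a graph.}
Let $V$ be the vertex set of $G$. By Step 2, a fiber of $\varphi$ that misses $V$ is a point or a closed interval inside one open edge. If a fiber meets $V$, then each component of its intersection with an edge contains an end of that edge. So the image of an edge is obtained from that edge by collapsing disjoint closed intervals and possibly identifying the two ends. It is a point, an arc or a Jordan curve, and it meets $\varphi(V)$ only in the images of the ends. Images of distinct edges meet only in the finite set $\varphi(V)$. Since $G_\infty$ is connected and contains at least two points, it is a graph.\qed

\appendix
\section{Standard facts}\label{app}

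\subsection{Expansion}
We use three classical properties of a PCF map $f$. See \cite{DH} and \cite[Section 19]{Mi}, and also \cite[Appendix A.10]{BM} for (F3). They are summarized in \cite[Section 2]{CGZ1}.

\begin{itemize}
\item[(F1)] The Julia set is connected and locally connected, and hence arcwise connected.
\item[(F2)] Each Fatou domain contains exactly one point with finite forward orbit, namely its center in the B\"ottcher coordinate.
\item[(F3)] There is a conformal metric $\omega$ on $\Omega=\cbar\sm(P_f\sm J)$, the orbifold metric, which is smooth and positive off $P_f$. Near each $p\in P_f\cap J$, it is comparable to $|\zeta|^{1/\nu-1}|d\zeta|$ for some integer $\nu\ge2$, where $\zeta$ is a local coordinate centered at $p$. For each compact $K\subset\Omega$, there is $\lambda>1$ such that $f$ multiplies the $\omega$-length of paths in $f^{-1}(K)$ by at least $\lambda$.
\end{itemize}

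An open round disk $B$ with center $z$ is {\bf good} if $\ov B\cap P\subset\{z\}\cap J$. Every point outside $P\sm J$ is the center of arbitrarily small good disks.

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $B$ be a good disk with center $z$. There are $C>0$ and $\lambda>1$ such that, for all $m\ge0$, each component $W$ of $f^{-m}(B)$ contains exactly one point of $f^{-m}(z)$ and satisfies $\diam W\le C\lambda^{-m}$.
\end{lemma}

\begin{proof}
The critical values of $f^m$ lie in $P$. So the proper map $f^m:W\to B$ is branched at most over $z$, and it is a power map in suitable coordinates. Thus $z$ has a single pre-image $w$ in $W$, and each point of $W$ is joined to $w$ by a lift of a segment of a radius of $B$.

Let $K\supset\ov B$ be the complement of a small forward invariant open neighborhood of $P_f\sm J$. Then $K$ is compact and $f^{-1}(K)\subset K$. By (F3), the radii of $B$ have bounded $\omega$-length, and lifting by $f^m$ divides this length by at least $\lambda^m$. On $K$, spherical length is at most a constant times $\omega$-length.
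\end{proof}

\subsection{Lifts of deformations}
Let $X\subset\cbar$, and let $H:X\times[0,1]\to\cbar$ be continuous, with $H_t=H(\cdot,t)$. The {\bf track} of $x\in X$ is the path $t\mapsto H_t(x)$. We call $H$ a {\bf deformation} of $X$ if $H_0$ is the inclusion and each track is constant or avoids $P$ for $t<1$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $H$ be a deformation of $X$ and let $m\ge0$. There is a unique continuous map $H^{[m]}:f^{-m}(X)\times[0,1]\to\cbar$ such that $H^{[m]}_0$ is the inclusion and $f^m\circ H^{[m]}_t=H_t\circ f^m$. Moreover, $f^j\circ H^{[m]}_t=H^{[m-j]}_t\circ f^j$ for $0\le j\le m$.
\end{lemma}

\begin{proof}
Each track has a unique lift by $f^m$ from any pre-image of its initial point. For a constant track this holds because fibers are finite. Any other track lifts uniquely for $t<1$, since $f^m$ is a covering over $\cbar\sm P$. The lift extends to $t=1$, since its limit set is a connected subset of a finite fiber. This defines $H^{[m]}$, and uniqueness of lifts gives the last identity.

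To prove continuity, let $x_i\to x$ in $f^{-m}(X)$. The tracks of $f^m(x_i)$ converge uniformly to the track of $f^m(x)$. A connected set whose image under $f^m$ is small is itself small, so the lifted tracks starting at the $x_i$ are equicontinuous. Each of their subsequential limits is a lift of the track of $f^m(x)$ that starts at $x$. By uniqueness, they converge uniformly to the lifted track starting at $x$.
\end{proof}

\subsection{Plane topology}
A compact set {\bf separates} two points if they lie in different components of its complement. For (T1) and (T2) see \cite[\S 61]{Ku}, and for (T3) see \cite[Sections 17 and 19]{Mi}.

\begin{itemize}
\item[(T1)] If a locally connected continuum in $\cbar$ separates two points, then it contains a Jordan curve that separates them.
\item[(T2)] (Janiszewski) Let $A,B\subset\cbar$ be compact sets with $A\cap B$ connected. If neither $A$ nor $B$ separates two given points outside $A\cup B$, then neither does $A\cup B$.
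\item[(T3)] (Carath\'eodory) Each component $D$ of the complement of a graph is conformally a disk, and a conformal map $\D\to D$ extends continuously to $\ov\D$, sending $\partial\D$ onto $\partial D$.
\end{itemize}

\begin{thebibliography}{GHMZ}

\bibitem[BM]{BM} M. Bonk and D. Meyer, \emph{Expanding Thurston Maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem[CFP]{CFP} J. Cannon, W. Floyd and W. Parry, \emph{Constructing subdivision rules from rational maps}, Conform. Geom. Dyn. 11 (2007), 128--136.

\bibitem[CGZ1]{CGZ1} G. Cui, Y. Gao and J. Zeng, \emph{Invariant graphs of rational maps}, Adv. Math. 404 (2022); arXiv:1907.02870.

\bibitem[CGZ2]{CGZ2} G. Cui, Y. Gao and J. Zeng, \emph{Invariant graphs in Julia sets and decompositions of rational maps}, arXiv:2408.12371.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. Orsay, 1984--1985.

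\bibitem[FJ]{FJ} F. T. Farrell and L. E. Jones, \emph{Markov cell structures for expanding maps in dimension two}, Trans. Amer. Math. Soc. 255 (1979), 315--327.

\bibitem[FPP]{FPP} W. Floyd, W. Parry and K. M. Pilgrim, \emph{Expansion properties for finite subdivision rules II}, Conform. Geom. Dyn. 24 (2020); arXiv:1908.07571.

\bibitem[GHMZ]{GHMZ} Y. Gao, P. Ha\"issinsky, D. Meyer and J. Zeng, \emph{Invariant Jordan curves of Sierpi\'nski carpet rational maps}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1511.02457.

\bibitem[Ku]{Ku} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Ann. of Math. Stud. 160, Princeton Univ. Press, 2006.

\bibitem[Re]{Re} M. Rees, \emph{Persistent Markov partitions for rational maps}, arXiv:1306.6166.

\end{thebibliography}

\end{document}
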